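\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathscr P}
\newcommand{\HH}{\mathscr H}
\newcommand{\BB}{\mathscr B}
\newcommand{\TT}{\mathscr T}
\newcommand{\LL}{\mathscr L}
\newcommand{\CC}{\mathcal C}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} \emph{#2}}

\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}
\newtheorem{remark}[teor]{Remark}

\title{Contraction of transportation costs and entropy estimates for
Fokker-Planck equations with monotone drifts in Hilbert spaces}
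\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fokker-Planck equation obtained by adding a
$\lambda$-monotone drift to the white-noise-driven diffusion of an
arbitrary log-concave measure $\gamma$ on a Hilbert space. The drift
need not be a gradient and is only required to be defined
$\gamma$-almost everywhere. We construct a Markov semigroup which
contracts every nondecreasing transportation cost and has transition
probabilities absolutely continuous with respect to $\gamma$. It
satisfies a dimension-free entropy estimate that involves the size of
the drift only on one arbitrary set of positive measure. For Gaussian
$\gamma$ its trajectories are distributional solutions, although no
growth, integrability or Lyapunov condition is assumed. The main tool
is an Evolution Variational Inequality for non-gradient drifts. This
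inequality determines the semigroup uniquely under a nonlinear sector
condition, which holds for subdifferentials, for angle-bounded
operators and for operators of Leray-Lions type.
\end{abstract}

\section{Introduction}

Let $H$ be a separable real Hilbert space and let $\gamma$ be a
log-concave Borel probability measure on $H$, with support $K$. This
paper deals with existence, contraction, regularity and uniqueness for
the Fokker-Planck equation
\begin{equation}\label{eq:FP}
 \partial_t\rho-\nabla\cdot\Big(\gamma\,\nabla\frac\rho\gamma\Big)
 -\nabla\cdot(\rho B)=0,\qquad \rho|_{t=0}=\rho_0\in\PP(K).
\end{equation}
Here $B=A+\lambda I$, where $\lambda\in\R$ and $A\subset H\times H$ is
a maximal monotone operator. We write $A^\circ x$ for the element of
least norm of $Ax$ and we set $B^\circ:=A^\circ+\lambda I$. The only
standing assumption is
\begin{equation}\label{eq:dom}
 \gamma(D(A))=1 .
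\end{equation}
Log-concavity is preserved by conditioning on a closed convex set, so
that convex constraints with reflection are included.

When $H=\R^d$ and $\gamma$ has density $\e^{-V}$, equation
\eqref{eq:FP} is
$\partial_t\rho-\Delta\rho-\nabla\cdot(\rho(\nabla V+B))=0$.
The basic infinite dimensional example is the \emph{Gaussian case}:
$\gamma$ is centred with covariance $L^{-1}$, where $Le_j=\ell_je_j$ in
an orthonormal basis, $0<\ell_1\le\ell_2\le\dots$, and
$\sum_j\ell_j^{-1}<\infty$. Then \eqref{eq:FP} is the equation for the
law of
\begin{equation}\label{eq:SPDE}
 \d X+(LX+BX)\,\d t\ni\sqrt2\,\d\beta ,
\end{equation}
with $\beta$ a \emph{cylindrical} Wiener process. Its distributional
form is
\begin{equation}\label{eq:distr}
 \int\phi\,\d\rho_t-\int\phi\,\d\rho_0
 =\int_0^t\!\!\int\big(\LL\phi-\la B^\circ,\nabla\phi\ra\big)\,\d\rho_r\,\d r,
 \qquad
 \LL\phi:=\sum_j\big(\partial_j^2\phi-\ell_jx_j\,\partial_j\phi\big),
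\end{equation}
for all $\phi(x)=\zeta(x_1,\dots,x_m)$ with $x_j=\la x,e_j\ra$,
$m\ge1$ and $\zeta\in C^\infty_{\rm c}(\R^m)$.

\paragraph{The Wasserstein approach in the gradient case.}
Let $W$ be the quadratic Wasserstein distance on $\PP_2(H)$, let
$\Gamma_o(\rho,\nu)$ be the set of its optimal couplings, and consider
the relative entropy
\[
 \HH(\rho):=\int u\log u\,\d\gamma\quad\text{if }\rho=u\gamma,\qquad
 \HH(\rho):=+\infty\quad\text{if }\rho\not\ll\gamma .
\]
Building on \textsc{Jordan-Kinderlehrer-Otto} \cite{JKO} and on
\cite{AGS}, \textsc{Ambrosio-Savar\'e-Zambotti} \cite{ASZ} solved
\eqref{eq:FP} with $B=0$ for every log-concave $\gamma$. The solution
is characterized by the Evolution Variational Inequality
\begin{equation}\label{eq:EVI0}
 \frac{\d}{\d t}\frac12W^2(\rho_t,\nu)+\HH(\rho_t)\le\HH(\nu)
 \qquad\text{for every }\nu\in\PP_2(H).
\end{equation}
A drift $B=\partial\varphi$ is treated by replacing $\gamma$ with a
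multiple of $\e^{-\varphi}\gamma$. No bound on the drift is needed,
because the invariant measure is known in advance.

\paragraph{Two approaches to non-gradient drifts.}
For a general monotone drift the invariant measure is unknown, and two
other methods have been used.
\begin{enumerate}
\item In $\R^d$, \textsc{Natile-Peletier-Savar\'e} \cite{NPS} combined
Kantorovich duality with a doubling of variables. They proved that any
two distributional solutions along which $B-\lambda I$ is integrable
satisfy
\begin{equation}\label{eq:contr}
 \CC_{h_{\lambda t}}(\rho^1_t,\rho^2_t)\le\CC_h(\rho^1_0,\rho^2_0),
 \qquad h_s(r):=h(\e^sr).
\end{equation}
Here $h:[0,\infty)\to[0,\infty)$ is any continuous nondecreasing
function with $h(0)=0$, and $\CC_h$ is the optimal transportation cost
for $h(|x-y|)$. They named the setting of \cite{ASZ} as a motivation,
and the absence of a potential as the obstacle to extending
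\eqref{eq:EVI0}. Their proof uses smooth bounded approximations of $B$
and the maximum principle in $\R^d$.

\item In Hilbert spaces, \textsc{Da Prato-R\"ockner} \cite{DR} studied
\eqref{eq:SPDE} assuming that there is an infinitesimally invariant
measure for which the drift has finite moments; see also \cite{DRW}.
The theory of Fokker-Planck equations in \cite{BDR1,BDR2,BDRS} rests on
integrability or Lyapunov bounds for the drift, and \cite{GRT} assumes
a bound for $|A^\circ x|$ in terms of $|x|$. Absolute continuity of the
invariant measure with respect to a Gaussian $\gamma$ is known for
bounded drifts \cite{Shigekawa}, for drifts which are square integrable
with respect to the invariant measure \cite{BR}, and for particular
equations \cite{DD}. The results for multivalued equations in
\cite{Rascanu,GT} concern noise with values in $H$.
\end{enumerate}
As far as we know, under \eqref{eq:dom} alone even the existence of a
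solution to \eqref{eq:distr} has not been proved before.

\paragraph{An Evolution Variational Inequality for monotone drifts.}
Formally, the drift adds the term $\int\la Bx,x-y\ra\,\d\pi$ to the
left-hand side of \eqref{eq:EVI0}, where $\pi\in\Gamma_o(\rho_t,\nu)$.
Since $\la Ax,x-y\ra\ge\la Ay,x-y\ra$, this term can be bounded from
below by evaluating the drift on the \emph{test measure} $\nu$, which
we are free to choose. To make this precise we introduce
\begin{align}
 [A](x,y)&:=\lim_{r\downarrow0}\ \inf\big\{\la\xi,x'-y\ra:\
 (x',\xi)\in A,\ |x'-x|<r\big\},\label{eq:pairing}\\
 \Psi(y)&:=\sup\big\{\la\xi,y-x\ra-\tfrac12|x|^2:\ (x,\xi)\in A\big\}.
 \label{eq:Psi}
\end{align}
The first function is a lower semicontinuous version of
$x\mapsto\la Ax,x-y\ra$. The second is a variant of the
\textsc{Fitzpatrick} function \cite{Fitzpatrick}; it is convex, and it
is finite on $D(A)$. The class of test measures is
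\[
 \TT:=\Big\{\nu\in\PP_2(K):\ \HH(\nu)<\infty,\ \int\Psi\,\d\nu<\infty\Big\},
\]
and for $\rho\in\PP_2(K)$ and $\nu\in\TT$ we set
\[
 \BB(\rho,\nu):=\inf_{\pi\in\Gamma_o(\rho,\nu)}
 \int\Big([A](x,y)+\lambda\la x,x-y\ra\Big)\,\d\pi\ \in(-\infty,+\infty].
\]

\begin{defin}
A continuous curve $\rho:[0,\infty)\to\PP_2(K)$ is an \emph{EVI
solution} of \eqref{eq:FP} if, for every $\nu\in\TT$ and $0\le s<t$,
\begin{equation}\label{eq:EVI}
 \frac12W^2(\rho_t,\nu)-\frac12W^2(\rho_s,\nu)
 +\int_s^t\Big(\HH(\rho_r)+\BB(\rho_r,\nu)\Big)\,\d r\le(t-s)\,\HH(\nu).
\end{equation}
\end{defin}

If $\lambda=0$ and $A=\partial\varphi$, then
$[A](x,y)\ge\varphi(x)-\varphi(y)$ and $\Psi\le\varphi+C$. Hence
\eqref{eq:EVI} implies the usual inequality \eqref{eq:EVI0} for the
functional $\HH(\rho)+\int\varphi\,\d\rho$.

\paragraph{Main results.}
Our first theorem requires nothing beyond \eqref{eq:dom}.

\begin{teor}\label{thm:main}
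There exists a Markov semigroup $(S_t)_{t\ge0}$ on $K$ whose
trajectories $\rho_t=S_t\rho_0$ have the following properties.
\begin{enumerate}[\rm(i)]
\item If $\rho_0\in\PP_2(K)$, then $\rho$ is an EVI solution, and
$\int_0^T\HH(\rho_t)\,\d t<\infty$ for every $T>0$.
\item Any two trajectories with initial data in $\PP(K)$ satisfy
\eqref{eq:contr} for every $h$. In particular
$W_p(\rho^1_t,\rho^2_t)\le\e^{-\lambda t}W_p(\rho^1_0,\rho^2_0)$ for
$1\le p\le\infty$.
\item $\rho_t\ll\gamma$ for every $\rho_0\in\PP(K)$ and every $t>0$.
\item In the Gaussian case, if $\rho_0\in\PP_2(H)$, then
$\int_0^T\!\int|\la B^\circ,e_j\ra|\,\d\rho_t\,\d t<\infty$ for all $j$
and $T$, and $\rho$ satisfies \eqref{eq:distr}.
\end{enumerate}
\end{teor}

As in \cite{NPS}, the comparison of two given solutions requires a
summability condition. Here the condition is imposed on $\Psi$, which
is of the size of the potential in the gradient case.

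\begin{teor}\label{thm:uniq}
Two EVI solutions $\rho^1,\rho^2$ such that
\begin{equation}\label{eq:Cond}
 \int_{t_0}^{t_1}\!\!\int\Psi\,\d\rho^i_t\,\d t<\infty
 \qquad\text{for all }0<t_0<t_1
\end{equation}
satisfy $W(\rho^1_t,\rho^2_t)\le\e^{-\lambda t}W(\rho^1_0,\rho^2_0)$.
Every EVI solution satisfies \eqref{eq:Cond} if one of the following
conditions holds.
\begin{itemize}
\item[\rm(E)] $\int\e^{a\Psi}\,\d\gamma<\infty$ for some $a>0$.
\item[\rm(S)] There are constants $a,C>0$ and a Borel set $G$ with
$\gamma(G)>0$ such that
\[
 \Psi(x)\le a\la\xi,x-y\ra+C(1+|x|^2)
 \qquad\text{for all }(x,\xi)\in A,\ y\in G .
\]
\end{itemize}
In either case $S_t\rho_0$ is the only EVI solution starting from
$\rho_0\in\PP_2(K)$. It is the limit in $\PP_2(K)$, locally uniformly
in time, of the EVI solutions for the Yosida approximations $A_\eps$ as
$\eps\downarrow0$.
\end{teor}

The next corollary shows that the behaviour of a monotone drift on one
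set of positive measure controls the entropy of the solution, whatever
the drift does elsewhere.

\begin{cor}[Entropy estimates and invariant measures]\label{cor:entropy}
Let $G\subset D(A)$ be a Borel set with $\gamma(G)>0$ on which
$|B^\circ|\le R$, and let $\gamma_G:=\gamma(\,\cdot\,|G)$. Suppose that
$\lambda>0$.
\begin{enumerate}[a)]
\item Every EVI solution satisfies
\begin{equation}\label{eq:ent}
 \int_0^T\HH(\rho_t)\,\d t\le\frac12W^2(\rho_0,\gamma_G)
 +T\Big(\log\frac1{\gamma(G)}+\frac{R^2}{4\lambda}\Big).
\end{equation}
If $\lambda=R=0$, the same estimate holds without the term
$R^2/4\lambda$.
\item $S$ has exactly one invariant probability measure $\rho_\infty$.
It belongs to $\PP_2(K)$, and
\begin{equation}\label{eq:entinv}
 \HH(\rho_\infty)\le\log\frac1{\gamma(G)}+\frac{R^2}{4\lambda}.
\end{equation}
\end{enumerate}
\end{cor}

The coefficient of the logarithm is optimal. Indeed, take $G$ closed
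and convex, $\lambda=0$, and $A=\nabla\varphi_n$ with
$\varphi_n=n\,\mathrm{dist}^2(\cdot,G)$. The equilibrium is
proportional to $\e^{-\varphi_n}\gamma$, and its entropy tends to
$\log(1/\gamma(G))$.

In the Gaussian case one can move $aI$, with $0<a<\ell_1$, from $L$ to
$B$. This replaces $\gamma$ by an equivalent measure and leaves
\eqref{eq:distr} unchanged. Therefore \emph{for every maximal monotone
drift defined $\gamma$-almost everywhere, the stationary form of
\eqref{eq:distr} has a probability solution which is absolutely
continuous with respect to $\gamma$}.

Condition (S) is a nonlinear sector condition. It covers the following
classes.

\begin{cor}\label{cor:classes}
Condition {\rm(S)}, and hence uniqueness, holds in each of these cases.
\begin{enumerate}[a)]
\item $A$ is angle-bounded \cite{BB}: for some $\sigma>0$ and all
$(x,\xi),(x',\xi'),(y,\eta)\in A$,
\[
 \la\xi'-\eta,x-x'\ra\le\sigma\la\xi-\eta,x-y\ra .
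\]
Every subdifferential has this property with $\sigma=1$.
\item $D(A)$ is contained in a separable Banach space
$E\hookrightarrow H$ and, for some $p>1$ and $c,C>0$,
\[
 \la\xi,x\ra\ge c\|x\|_E^p-C,\qquad
 |\la\xi,y\ra|\le C(1+\|x\|_E^{p-1})\|y\|_E
 \qquad\text{for all }(x,\xi)\in A,\ y\in E.
\]
\item $D(A)$ is bounded and its interior meets $K$.
\end{enumerate}
\end{cor}

For example, b) applies with $E=L^4$ to the Ginzburg-Landau drift
$Au=(1+i\theta)|u|^2u$, $|\theta|\le\sqrt3$, in $H=L^2(0,1;\mathbb C)$.
The reference measure can be any log-concave measure carried by $L^6$,
such as a Brownian bridge conditioned on a closed convex set of
positive probability. Theorem \ref{thm:main} applies to
$Au=b\circ u$ for every continuous monotone $b:\R^m\to\R^m$, as soon as
$\gamma$ is carried by bounded functions.

\begin{remark}[What is not proved]
We do not prove uniqueness under \eqref{eq:dom} alone, and we do not
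know whether it holds. In that generality $S$ is obtained along a
subsequence of approximations. For $H=\R^d$ and Gaussian $\gamma$
there is no ambiguity, since by Theorem \ref{thm:main}(iv) the
trajectories of $S$ belong to the uniqueness class of \cite{NPS}.
\end{remark}

\paragraph{Strategy of the proof: splitting and a midpoint test.}
We alternate a resolvent step for $A$ with the semigroup of \cite{ASZ};
for gradient flows such product formulas were studied in \cite{CM}.
The resolvent step may destroy absolute continuity. However, its effect
on the distance from a test measure $\nu$ is controlled by
$\int\Psi\,\d\nu$ alone. The entropy gained in the diffusion steps thus
remains bounded in the mean, which gives compactness. In the Gaussian
case, translations of $\nu$ along the vectors $e_j$ then give uniform
integrability of each component of the drift.

For uniqueness, one solution cannot simply be used to test the other,
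because the two terms $\BB$ need not compensate. We test both with
their geodesic midpoint. The drift is then evaluated twice at the same
point, against opposite vectors, and the entropy terms have the right
sign by displacement convexity.

Moving the operator onto the test point is Minty's device, and testing
with an average is classical for weak solutions of parabolic
variational inequalities \cite{Brezis72}. In $\R^d$, the dissipation of
$W$ along non-gradient equations was exploited in \cite{BGG}.
Variational inequalities for dissipative fields of first order in
Wasserstein spaces were developed in \cite{CSS}.

\paragraph{Plan of the paper.}
Section 2 recalls the properties of the diffusion associated with
$\gamma$ and proves a lower semicontinuity result for $\BB$. Section 3
contains the midpoint argument. In Section 4 we prove Theorem
\ref{thm:main}, complete the proof of Theorem \ref{thm:uniq}, and
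derive the corollaries.

\section{Preliminaries}

\subsection{Contractive kernels}

For a Markov kernel $q$ on $K$ we write
$q\alpha:=\int q\delta_x\,\d\alpha(x)$ and
$q^*f(x):=\int f\,\d(q\delta_x)$. We call $q$
\emph{$\theta$-contractive} if, for all $x,y\in K$, the measures
$q\delta_x$ and $q\delta_y$ have a coupling concentrated on
$\{(x',y'):|x'-y'|\le\theta|x-y|\}$.

The set of such couplings is weakly compact and has a closed graph as a
function of $(x,y)$, so that it admits a Borel selection. Integrating
this selection against a coupling of $\alpha^1$ and $\alpha^2$ gives
\begin{equation}\label{eq:kernel}
 \CC_{h(\cdot/\theta)}(q\alpha^1,q\alpha^2)\le\CC_h(\alpha^1,\alpha^2),
 \qquad
 W_p(q\alpha^1,q\alpha^2)\le\theta\,W_p(\alpha^1,\alpha^2),
 \quad1\le p\le\infty .
\end{equation}
Moreover $\Lip(q^*f)\le\theta\,\Lip(f)$, the constants $\theta$
multiply under composition, and the property passes to pointwise weak
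limits of kernels.

\subsection{The diffusion associated with $\gamma$}

The set $K$ is closed and convex, and $\gamma\in\PP_2(K)$. The entropy
is nonnegative and weakly lower semicontinuous, and its sublevels are
tight. We use the following known result.

\begin{teor}\label{thm:known}
There is a Markov semigroup $(P_t)$ on $K$ such that, for all $t>0$:
\begin{enumerate}[\rm(a)]
\item for all $\alpha,\nu\in\PP_2(K)$,
\[
 \tfrac12W^2(P_t\alpha,\nu)+t\,\HH(P_t\alpha)
 \le\tfrac12W^2(\alpha,\nu)+t\,\HH(\nu);
\]
\item $P_t$ is $1$-contractive;
\item $P_t^*\e^f\le\exp\big(P_t^*f+t\,\Lip(f)^2\big)$ for every bounded
Lipschitz function $f$.
\end{enumerate}
Moreover, $\HH$ is convex along every geodesic of $\PP_2(K)$. In the
Gaussian case, $P_t$ is the Ornstein-Uhlenbeck semigroup generated by
$\LL$.
\end{teor}

The semigroup is constructed in \cite{ASZ}. Property (a) is the
integrated form of \eqref{eq:EVI0}, since the entropy decreases along
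the flow. It makes $(K,|\cdot|,\gamma)$ an $\mathrm{RCD}(0,\infty)$
space \cite{AGS14}, so that (b) is contained in
\cite[Section 4]{Savare}. Property (c) is the usual consequence of (b)
and of the identity
\[
 \frac{\d}{\d s}P_s^*\e^{f_s}=P_s^*\big(\e^{f_s}|\nabla f_s|^2\big),
 \qquad f_s:=P^*_{t-s}f .
\]
Convexity along every geodesic follows from (a) by \cite{DS}.

\subsection{Monotone operators and test measures}

For $\delta>0$ let $J_\delta:=(I+\delta A)^{-1}$ and
$A_\delta:=(I-J_\delta)/\delta$. We recall the following facts from
\cite[Chapter 2]{Brezis73}. The map $J_\delta$ is $1$-Lipschitz,
$(J_\delta x,A_\delta x)\in A$, and $(A_\eps)_\tau=A_{\eps+\tau}$. As
$\delta\downarrow0$, we have $J_\delta x\to x$ on $\overline{D(A)}$ and
$A_\delta x\to A^\circ x$ on $D(A)$. Also $|J_\delta x|\le|x|+C$ for
$\delta\le2$. By \eqref{eq:dom}, $K\subset\overline{D(A)}$.

The function $\Psi$ is convex and lower semicontinuous, being a
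supremum of continuous affine functions. It satisfies
\begin{equation}\label{eq:Psibounds}
 \Psi(y)\ge-\tfrac12|y|^2\quad\text{for }y\in H,\qquad
 \Psi(y)\le\la\eta,y\ra+\tfrac12|\eta|^2\quad\text{for }(y,\eta)\in A .
\end{equation}
The first bound follows by choosing $x=J_10$ and $\xi=-x$ in
\eqref{eq:Psi}. The second follows from
$\la\xi,y-x\ra\le\la\eta,y-x\ra$.

For fixed $r$ the infimum in \eqref{eq:pairing} is upper semicontinuous
in $(x,y)$, so that $[A]$ is a Borel function. Directly from the
definitions,
\begin{align}
 [A](x,y)&\le\la\xi,x-y\ra&&\text{if }(x,\xi)\in A,\label{eq:up}\\
 [A](x,y)&\ge\la\eta,x-y\ra&&\text{if }(y,\eta)\in A,\label{eq:minty}\\
 [A](x,y)&\ge-\Psi(y)-\tfrac12|x|^2&&\text{for all }x,y\in H.\label{eq:low}
\end{align}
In particular, there is a constant $C$ depending only on $\lambda$ such
that
\begin{equation}\label{eq:Blow}
 \BB(\rho,\nu)\ge-\int\Psi\,\d\nu-C\int|x|^2\,\d(\rho+\nu).
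\end{equation}

\begin{lemma}\label{le:dense}
The set $\TT$ is dense in $\PP_2(K)$. Every EVI solution satisfies
\[
 \int_0^T\HH(\rho_t)\,\d t<\infty,\qquad
 \int_0^T\BB(\rho_t,\nu)\,\d t<\infty
 \qquad\text{for all }T>0,\ \nu\in\TT .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:Psibounds}, $\Psi$ is finite
$\gamma$-almost everywhere. Given $x\in K$ and $r>0$, the set
$G=\{y:|y-x|<r,\ \Psi(y)\le R\}$ therefore has positive measure for
large $R$. Then $\gamma_G\in\TT$ and $W(\gamma_G,\delta_x)\le r$. Since
$\TT$ is closed under convex combinations, it is dense. The second
claim follows from \eqref{eq:EVI}, \eqref{eq:Blow} and $\HH\ge0$.
\end{proof}

\subsection{Lower semicontinuity of the drift term}

\begin{lemma}\label{le:lsc}
Let $\nu\in\TT$, and let $\pi_k\to\pi$ in $\PP_2(H\times H)$, where all
these measures have second marginal $\nu$. Then
\[
 \liminf_{k\to\infty}\int[A]\,\d\pi_k\ge\int[A]\,\d\pi .
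\]
In particular, $\BB(\cdot,\nu)$ is lower semicontinuous on $\PP_2(K)$.
\end{lemma}

\begin{proof}
For $y$ with $\Psi(y)<\infty$ and $j\in\mathbb N$ set
\[
 g_j(x,y):=\min\Big\{j,\ \Psi(y)+\inf_{(x',\xi)\in A}
 \Big(\la\xi,x'-y\ra+\tfrac12|x'|^2+j|x-x'|\Big)\Big\}.
\]
This is a Borel function with values in $[0,j]$, and it is
$j$-Lipschitz in $x$. As $j\to\infty$ it increases to
\[
 g(x,y):=[A](x,y)+\Psi(y)+\tfrac12|x|^2 .
\]
Fix $j$ and $\kappa>0$, and apply Lusin's theorem to $g_j(x,\cdot)$ for
$x$ in a countable dense set. We obtain a compact set $F$ with
$\nu(F)>1-\kappa$ such that $g_j$ is continuous on $H\times F$. Extend
this restriction to a continuous function on $H\times H$ with values in
$[0,j]$. Replacing $g_j$ by the extension changes its integrals with
respect to $\pi_k$ and $\pi$ by at most $j\kappa$. Hence
$\int g_j\,\d\pi_k\to\int g_j\,\d\pi$, and monotone convergence gives
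$\liminf_k\int g\,\d\pi_k\ge\int g\,\d\pi$. The integrals of
$\Psi(y)+\frac12|x|^2$ converge to a finite limit, so the first claim
follows.

If $\rho_k\to\rho$ in $\PP_2(K)$, any sequence
$\pi_k\in\Gamma_o(\rho_k,\nu)$ is relatively compact in
$\PP_2(H\times H)$, and its limit points belong to $\Gamma_o(\rho,\nu)$
\cite[Section 7.1]{AGS}. The integral of $\la x,x-y\ra$ is continuous
on $\PP_2(H\times H)$. This proves the second claim.
\end{proof}

\section{A comparison result for EVI solutions}

\begin{teor}\label{thm:comparison}
If two EVI solutions $\rho^1,\rho^2$ satisfy \eqref{eq:Cond}, then
$t\mapsto\e^{\lambda t}W(\rho^1_t,\rho^2_t)$ is nonincreasing on
$[0,\infty)$.
\end{teor}

\begin{proof}
Fix $0<t_0<t_1$ and set
\[
 f(t):=W^2(\rho^1_t,\rho^2_t),\qquad
 g(t):=\sum_{i=1}^2\Big(\HH(\rho^i_t)+\int\Psi^+\,\d\rho^i_t\Big).
\]
The function $f$ is continuous. By Lemma \ref{le:dense},
\eqref{eq:Psibounds} and \eqref{eq:Cond}, $g$ is integrable on
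$(t_0,t_1)$.

Let $t\in(t_0,t_1)$ be such that $g(t)<\infty$. Choose
$\pi\in\Gamma_o(\rho^1_t,\rho^2_t)$, and put
$m(x_1,x_2):=(x_1+x_2)/2$ and $\nu:=m_\#\pi$. The geodesic convexity of
$\HH$ and the convexity of $\Psi$ give
\begin{equation}\label{eq:mid}
 2\HH(\nu)\le\HH(\rho^1_t)+\HH(\rho^2_t),\qquad
 2\int\Psi\,\d\nu\le\int\Psi^+\,\d(\rho^1_t+\rho^2_t).
\end{equation}
Thus $\nu\in\TT$. By the triangle inequality,
\[
 f(t+s)\le2W^2(\rho^1_{t+s},\nu)+2W^2(\rho^2_{t+s},\nu)
 \qquad\text{for }s\ge0,
\]
with equality at $s=0$. We can therefore add the inequalities
\eqref{eq:EVI} for the two solutions and obtain
\begin{equation}\label{eq:quot}
 \frac{f(t+s)-f(t)}{4s}\le2\HH(\nu)-\sum_{i=1}^2\frac1s\int_t^{t+s}
 \Big(\HH(\rho^i_r)+\BB(\rho^i_r,\nu)\Big)\,\d r .
\end{equation}
By \eqref{eq:Blow} and \eqref{eq:mid}, the right-hand side is at most
$g(t)+C$ for $0<s\le1$, with $C$ independent of $t\in(t_0,t_1)$. The
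lower semicontinuity of $\HH$ and $\BB(\cdot,\nu)$, together with
\eqref{eq:mid}, yields
\begin{equation}\label{eq:dini}
 \limsup_{s\downarrow0}\frac{f(t+s)-f(t)}{4s}
 \le-\BB(\rho^1_t,\nu)-\BB(\rho^2_t,\nu).
\end{equation}

The optimal coupling between an endpoint and an interior point of a
geodesic is unique \cite[Lemma 7.2.1]{AGS}. Hence
$\Gamma_o(\rho^i_t,\nu)=\{(x_i,m)_\#\pi\}$. Since $\nu\ll\gamma$,
assumption \eqref{eq:dom} shows that $m\in D(A)$ for $\pi$-almost every
$(x_1,x_2)$. At such points \eqref{eq:minty} gives
\[
 [A](x_1,m)+[A](x_2,m)\ge\la A^\circ m,\,x_1+x_2-2m\ra=0 .
\]
No integrability of $A^\circ m$ is needed here, because each term on
the left has an integrable lower bound by \eqref{eq:low}. Moreover
\[
 \la x_1,x_1-m\ra+\la x_2,x_2-m\ra=\tfrac12|x_1-x_2|^2 .
\]
Thus the right-hand side of \eqref{eq:dini} is at most
$-\frac\lambda2f(t)$.

We now integrate the difference quotients over $(t_0,t_1)$. They have
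the integrable majorant $4(g+C)$, so Fatou's lemma and the continuity
of $f$ give
\[
 f(t_1)-f(t_0)\le-2\lambda\int_{t_0}^{t_1}f(t)\,\d t .
\]
Since $t_0$ and $t_1$ are arbitrary, $\e^{2\lambda t}f(t)$ is
nonincreasing on $(0,\infty)$, and by continuity on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{le:cond}
Every EVI solution satisfies \eqref{eq:Cond} if {\rm(E)} holds, if
{\rm(S)} holds, or if $A$ is a Lipschitz map on $H$.
\end{lemma}

\begin{proof}
Under (E) we use Lemma \ref{le:dense} and the entropy inequality
\[
 a\int\Psi\,\d\rho\le\HH(\rho)+\log\int\e^{a\Psi}\,\d\gamma .
\]
If $A$ is Lipschitz, then $\Psi(x)\le C(1+|x|^2)$ by
\eqref{eq:Psibounds}, and the claim is immediate.

Assume (S). After shrinking $G$ we may suppose that $|y|$ and $\Psi(y)$
are bounded on $G$, so that $\gamma_G\in\TT$. Since $\Psi$ is lower
semicontinuous, (S) and \eqref{eq:pairing} give
\[
 \Psi(x)\le a[A](x,y)+C(1+|x|^2)\qquad\text{for }x\in K,\ y\in G .
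\]
Integrating with respect to an optimal coupling, we find
\[
 \int\Psi\,\d\rho_t\le a\,\BB(\rho_t,\gamma_G)+C'\int(1+|x|^2)\,\d\rho_t ,
\]
and Lemma \ref{le:dense} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Pi$ be the nearest point projection onto $K$. Given
$\tau\in(0,1]$ and $\eps\in[0,1]$, we put $\delta:=\tau+\eps$ and
define
\begin{equation}\label{eq:scheme}
 U(x):=x-\tau A_\delta x,\qquad
 F(x):=\Pi\big(\e^{-\lambda\tau}U(x)\big),\qquad
 q\delta_x:=P_\tau\delta_{F(x)} .
\end{equation}
(The parameter $\delta$ should not be confused with the Dirac mass
$\delta_x$.) The choice $\eps=0$ is enough for existence; positive
$\eps$ is used only for the Yosida approximations.

The map $U=(1-\tau/\delta)I+(\tau/\delta)J_\delta$ is $1$-Lipschitz.
Hence $q$ is $\e^{-\lambda\tau}$-contractive. For
$\rho_0\in\PP_2(K)$ we write $\rho_n:=q^n\rho_0$. All the constants
below are independent of $\tau$ and $\eps$.

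\step1{a discrete variational inequality.}
Let $x,y\in K$, and write $\xi=A_\delta x$, $z=J_\delta x$ and
$u=U(x)$. Then $(z,\xi)\in A$, $x=u+\tau\xi$ and $u=z+\eps\xi$, so that
\[
 \tfrac12|x-y|^2\ge\tfrac12|u-y|^2+\tau\la\xi,u-y\ra
 \ge\tfrac12|u-y|^2+\tau\la\xi,z-y\ra .
\]
The point $u$ lies on the segment $[x,z]$, whence $|u|,|z|\le|x|+C$.
Expanding $\e^{-\lambda\tau}$ and using $\Pi y=y$, we get
\[
 \tfrac12|F(x)-y|^2\le\tfrac12|x-y|^2
 -\tau\Big(\la\xi,z-y\ra+\lambda\la u,u-y\ra\Big)
 +C\tau^2\big(1+|x|^2+|y|^2\big).
\]
Let $\nu\in\TT$ and $\pi_n\in\Gamma_o(\rho_n,\nu)$. We integrate this
inequality with respect to $\pi_n$, and then apply Theorem
\ref{thm:known}(a) with $\alpha=F_\#\rho_n$. The result is
\begin{equation}\label{eq:dEVI}
 \tfrac12W^2(\rho_{n+1},\nu)-\tfrac12W^2(\rho_n,\nu)
 +\tau\HH(\rho_{n+1})+\tau b_n
 \le\tau\HH(\nu)+C\tau^2\int(1+|x|^2)\,\d(\rho_n+\nu),
\end{equation}
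where
\[
 b_n:=\int\Big(\la A_\delta x,J_\delta x-y\ra
 +\lambda\la U(x),U(x)-y\ra\Big)\,\d\pi_n .
\]
By \eqref{eq:Psi} we have
$\la\xi,z-y\ra\ge-\Psi(y)-\frac12|z|^2$. Therefore
\begin{equation}\label{eq:bn}
 b_n\ge-C_\nu-C\,W^2(\rho_n,\nu),
\end{equation}
and the discrete Gronwall lemma yields
\begin{equation}\label{eq:apriori}
 W^2(\rho_n,\nu)+2\tau\sum_{i=1}^n\HH(\rho_i)
 \le\e^{Cn\tau}\Big(W^2(\rho_0,\nu)+C_\nu\,n\tau\Big).
\end{equation}

\step2{compactness.}
Let $\omega(s)$ be the supremum of $W(\rho_n,\rho_0)$ over all
$\tau,\eps,n$ with $n\tau\le s$. By \eqref{eq:apriori},
$\omega(0+)\le2W(\rho_0,\nu)$ for every $\nu\in\TT$. Lemma
\ref{le:dense} then shows that $\omega(0+)=0$. Since
$\rho_{n+i}=q^n\rho_i$, \eqref{eq:kernel} gives
\begin{equation}\label{eq:equi}
 W(\rho_{n+i},\rho_n)\le\e^{|\lambda|n\tau}\,\omega(i\tau).
\end{equation}

Suppose now that $\rho_0$ is a Dirac mass. We iterate Theorem
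\ref{thm:known}(c), using
$\Lip(q^*f)\le\e^{-\lambda\tau}\Lip(f)$, and obtain
\[
 \int\e^f\,\d\rho_n\le\exp\Big(\int f\,\d\rho_n
 +n\tau\,\e^{2|\lambda|n\tau}\,\Lip(f)^2\Big).
\]
Taking $f=\min(|x|,M)$, letting $M\to\infty$ and using
\eqref{eq:apriori}, we find
\begin{equation}\label{eq:exp}
 \int\e^{|x|}\,\d\rho_n\le C_T\qquad\text{for }n\tau\le T .
\end{equation}

Take any sequence $(\tau_k,\eps_k)\to(0,0)$, and denote by
$\rho^k(t):=\rho_{\lfloor t/\tau_k\rfloor}$ the corresponding
interpolants. Let $0<s<t\le T$. By \eqref{eq:apriori}, for large $k$
there is a time $r\in(t-s,t)$ with $\HH(\rho^k(r))\le C_T/s$. By
\eqref{eq:equi} and \eqref{eq:exp}, $\rho^k(t)$ therefore lies within
distance $\e^{|\lambda|T}\omega(2s)$ of the set
\[
 \Big\{\alpha\in\PP_2(K):\ \HH(\alpha)\le C_T/s,\ \
 \int\e^{|x|}\,\d\alpha\le C_T\Big\}.
\]
This set is compact in $\PP_2(K)$. As $s$ is arbitrary, the sequence
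$(\rho^k(t))_k$ is totally bounded, and hence relatively compact.

By \eqref{eq:equi}, the Ascoli-Arzel\`a theorem and a diagonal
argument, we can extract a subsequence such that $\rho^k$ converges
locally uniformly in time, to a continuous curve, whenever
$\rho_0=\delta_x$ with $x$ in a fixed countable dense subset of $K$. By
linearity and \eqref{eq:kernel}, the same subsequence works for every
$\rho_0\in\PP_2(K)$:
\begin{equation}\label{eq:conv}
 \rho^k(t)\to S_t\rho_0\quad\text{in }\PP_2(K),
 \text{ locally uniformly for }t\ge0 .
\end{equation}
Here $S_t$ is an $\e^{-\lambda t}$-contractive Markov kernel, and we
use this kernel to define $S_t$ on all of $\PP(K)$. The identity
$q^{n+i}=q^nq^i$ passes to the limit by \eqref{eq:kernel} and
\eqref{eq:equi}, so that $S$ is a semigroup. Claim (ii) follows from
\eqref{eq:kernel}.

\step3{the limit is an EVI solution.}
Let $\rho_t:=S_t\rho_0$ with $\rho_0\in\PP_2(K)$, and let $\nu\in\TT$.
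Fix $r>0$ and put $n=n_k:=\lfloor r/\tau_k\rfloor$. We claim that
\begin{equation}\label{eq:liminf}
 \liminf_{k\to\infty}\HH(\rho_{n+1})\ge\HH(\rho_r),\qquad
 \liminf_{k\to\infty}b_n\ge\BB(\rho_r,\nu).
\end{equation}
The first inequality follows from \eqref{eq:conv} and lower
semicontinuity.

For the second, pass to a subsequence along which the lower limit is
attained and $\pi_n\to\pi\in\Gamma_o(\rho_r,\nu)$ in
$\PP_2(H\times H)$. The maps $J_\delta-I$ are $2$-Lipschitz, have
uniformly linear growth, and tend to zero pointwise on $K$. Hence
\[
 \|U-I\|_{L^2(\rho_n)}\le\|J_\delta-I\|_{L^2(\rho_n)}
 \le2W(\rho_n,\rho_r)+\|J_\delta-I\|_{L^2(\rho_r)}\to0 .
\]
It follows that the images of $\pi_n$ under
$(x,y)\mapsto(J_\delta x,y)$ and under $(x,y)\mapsto(U(x),y)$ also
converge to $\pi$ in $\PP_2(H\times H)$. By \eqref{eq:up},
\[
 \la A_\delta x,J_\delta x-y\ra\ge[A](J_\delta x,y),
\]
and Lemma \ref{le:lsc} completes the proof of \eqref{eq:liminf}.

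We sum \eqref{eq:dEVI} over
$\lfloor s/\tau_k\rfloor\le n<\lfloor t/\tau_k\rfloor$. The distances
converge by \eqref{eq:conv}, and the error terms add up to $O(\tau_k)$.
By \eqref{eq:bn} and \eqref{eq:apriori}, the numbers $b_n$ are bounded
from below uniformly. Fatou's lemma and \eqref{eq:liminf} now give
\eqref{eq:EVI}. Together with Lemma \ref{le:dense}, this proves (i).

\step4{absolute continuity at every positive time.}
By (i), the set $N:=\{t>0:S_t\gamma\ll\gamma\}$ has full Lebesgue
measure in $(0,\infty)$. It is closed under addition, because
$\alpha\ll\gamma$ implies $S_t\alpha\ll S_t\gamma$. Every $t>0$ is a
sum of two elements of a set of full measure, so $N=(0,\infty)$.

Given $x\in K$ and $t>0$, use (i) again to choose $s\in(0,t)$ with
$S_s\delta_x\ll\gamma$. Then
$S_t\delta_x\ll S_{t-s}\gamma\ll\gamma$. Integration in $x$ gives
(iii).

\step5{uniform integrability of the drift in the Gaussian case.}
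From now on $\gamma$ is Gaussian, so that $K=H$ and $\Pi=I$. Fix $T>0$
and an index $j$. We claim that
\begin{equation}\label{eq:UI}
 \lim_{N\to\infty}\ \sup_k\int_0^T\!\!\int
 \big(|\la A_{\delta_k}x,e_j\ra|-N\big)^+\,\d\rho^k(r)\,\d r=0,
 \qquad\delta_k:=\tau_k+\eps_k .
\end{equation}
Choose $R$ so large that
\[
 G:=\{y\in D(A):\ |y|\le R,\ |A^\circ y|\le R\}
\]
has measure at least $3/4$. Let $M\ge1$. The translates of $\gamma$ by
$\pm Me_j$ are equivalent to $\gamma$, so \eqref{eq:dom} provides
$R_M\ge R$ such that
\[
 G_M:=\{y\in G:\ y\pm Me_j\in D(A),\ \ |A^\circ(y\pm Me_j)|\le R_M\}
\]
has measure at least $1/2$, where both signs are required. We use the
test measure $\nu:=\gamma_{G_M}\in\TT$, for which
$\HH(\nu)\le\log2$.

With $\xi=A_\delta x$ and $z=J_\delta x$ as before, define
\[
 Q(x,y):=\la\xi-A^\circ y,\,z-y\ra\ge0\qquad\text{for }y\in G_M .
\]
We sum \eqref{eq:dEVI} and drop the entropy on the left. The second
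moments of $\rho_n$ are bounded, and $|y|,|A^\circ y|\le R$ on $G_M$.
Therefore
\begin{equation}\label{eq:Q}
 \sum_{n\tau\le T}\tau\int Q\,\d\pi_n\le C,
 \qquad\text{with $C$ independent of $M$.}
\end{equation}
Monotonicity, applied to the points $z$ and $y\pm Me_j$, gives
\[
 \pm M\la\xi,e_j\ra=\la\xi,z-y\ra-\big\la\xi,z-(y\pm Me_j)\big\ra
 \le Q+R|z-y|+R_M\big(|z-y|+M\big).
\]
Thus $|\la\xi,e_j\ra|\le Q/M+w$, where $w:=2R_M(1+|z-y|)$. The function
$w$ is bounded in $L^2(\pi_n)$ by a constant depending on $M$, but not
on $k$ or on $n\le T/\tau$. Since $(w-N)^+\le w^2/N$, estimate
\eqref{eq:Q} shows that the double integral in \eqref{eq:UI} is at most
\[
 \frac CM+\frac{C_M}N .
\]
Letting first $N\to\infty$ and then $M\to\infty$ proves \eqref{eq:UI}.

\step6{the distributional formulation.}
Let $\phi$ be as in \eqref{eq:distr}. Since $\LL^2\phi$ is bounded, we
have $P_\tau^*\phi=\phi+\tau\LL\phi+O(\tau^2)$ uniformly on $H$. Write
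$F(x)=x-\tau v(x)$, where
\[
 v(x):=\e^{-\lambda\tau}A_\delta x+\frac{1-\e^{-\lambda\tau}}\tau\,x .
\]
Then, for $\tau=\tau_k$ and $\delta=\delta_k$,
\begin{equation}\label{eq:weakdiscrete}
 \int\phi\,\d\rho_{n+1}-\int\phi\,\d\rho_n=\tau\int g_k\,\d\rho_n+O(\tau^2),
\end{equation}
with
\[
 g_k(x):=\LL\phi(F(x))-\int_0^1
 \big\la v(x),\nabla\phi\big(x-\theta\tau v(x)\big)\big\ra\,\d\theta .
\]
On $D(A)$, and hence $\gamma$-almost everywhere, $g_k$ converges to
$g:=\LL\phi-\la B^\circ,\nabla\phi\ra$. Moreover
\[
 |g_k(x)|\le C\Big(1+|x|+\sum_{j\le m}|\la A_{\delta_k}x,e_j\ra|\Big).
\]
By \eqref{eq:UI} and the bound on the second moments, the functions
$g_k$ are uniformly integrable with respect to the measures
$\mu_k:=\rho^k(r)\,\d r$ on $(0,T)\times H$.

Fix $0<s<t\le T$. For $\tau_k\le s$, estimate \eqref{eq:apriori} shows
that the densities of $\mu_k$ with respect to $\d r\otimes\gamma$ on
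$(s,t)\times H$ have bounded entropy. They are thus uniformly
integrable, and by \eqref{eq:conv} they converge weakly in $L^1$ to the
density of $\mu:=\rho_r\,\d r$. By Egorov's theorem, it follows that
\begin{equation}\label{eq:egorov}
 \int_{(s,t)\times H}f_k\,\d\mu_k\to\int_{(s,t)\times H}f\,\d\mu
\end{equation}
whenever the functions $f_k=f_k(x)$ are uniformly bounded and converge
to $f$ $\gamma$-almost everywhere.

We apply \eqref{eq:egorov} first to
$\min(|\la A_{\delta_k}x,e_j\ra|,N)$. By \eqref{eq:UI}, the resulting
bound is independent of $N$ and $s$. This proves that
$\la B^\circ,e_j\ra$ is $\mu$-integrable on $(0,T)\times H$. We then
apply \eqref{eq:egorov} to the truncations of $g_k$ at the levels
$\pm N$, and remove the truncation by uniform integrability. Summing
\eqref{eq:weakdiscrete} and passing to the limit, we obtain
\[
 \int\phi\,\d\rho_t-\int\phi\,\d\rho_s=\int_s^t\!\!\int g\,\d\rho_r\,\d r .
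\]
The two incomplete time steps at $s$ and $t$ are negligible, again by
uniform integrability. Letting $s\downarrow0$ gives \eqref{eq:distr},
and the proof of Theorem \ref{thm:main} is complete. \qed

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
The contraction estimate is Theorem \ref{thm:comparison}, and Lemma
\ref{le:cond} gives \eqref{eq:Cond} under (E) or (S). In these cases
the EVI solution is therefore unique. Steps 2 and 3 apply to every
sequence $(\tau_k,\eps_k)\to(0,0)$, so the scheme \eqref{eq:scheme}
converges to $S_t\rho_0$ without extraction of subsequences.

For fixed $\eps>0$ the operator $A_\eps$ is Lipschitz. By Lemma
\ref{le:cond} it has a unique EVI solution $S^\eps_t\rho_0$, which is
the limit of its own scheme with parameters $(\tau,0)$. Since
$(A_\eps)_\tau=A_{\tau+\eps}$, that scheme coincides with the scheme
for $A$ with parameters $(\tau,\eps)$. Given $\eps_k\downarrow0$, we can
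thus choose $\tau_k\le1/k$ such that
\[
 W\big(\rho^k(t),S^{\eps_k}_t\rho_0\big)\le1/k\qquad\text{for }0\le t\le k .
\]
Hence $S^{\eps_k}_t\rho_0\to S_t\rho_0$, locally uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
On $G$ we have $|A^\circ y|\le R+|\lambda||y|$. Hence $\gamma_G\in\TT$
by \eqref{eq:Psibounds}, and $\HH(\gamma_G)=\log(1/\gamma(G))$. For
$y\in G$, inequality \eqref{eq:minty} gives
\[
 [A](x,y)+\lambda\la x,x-y\ra
 \ge\la B^\circ y,x-y\ra+\lambda|x-y|^2
 \ge-R|x-y|+\lambda|x-y|^2 .
\]
Thus $\BB(\cdot,\gamma_G)\ge-R^2/4\lambda$ if $\lambda>0$, and
$\BB(\cdot,\gamma_G)\ge0$ if $\lambda=R=0$. Claim a) follows from
\eqref{eq:EVI}.

If $\lambda>0$, the maps $S_t$, $t>0$, are commuting strict
contractions of the complete space $\PP_2(K)$. They have a common fixed
point $\rho_\infty$. Applying \eqref{eq:ent} to the constant solution
and letting $T\to\infty$ gives \eqref{eq:entinv}. Finally, let
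$\rho\in\PP(K)$ be any invariant measure and let $h(r)=\min(r,1)$. By
\eqref{eq:contr},
\[
 \CC_h(\rho,\rho_\infty)\le\CC_{h_{-\lambda t}}(\rho,\rho_\infty)\to0
 \qquad\text{as }t\to\infty ,
\]
so that $\rho=\rho_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
a) Choose $R$ such that $G=\{y\in D(A):|y|,|A^\circ y|\le R\}$ has
positive measure. Let $y\in G$, $\eta=A^\circ y$ and $(x,\xi)\in A$.
Taking the supremum over $(x',\xi')\in A$ in the definition of
$\Psi(x)$, we obtain
\[
 \Psi(x)\le\sigma\la\xi-\eta,x-y\ra+\la\eta,x\ra+\tfrac12|\eta|^2
 \le\sigma\la\xi,x-y\ra+C(1+|x|^2).
\]

b) By Young's inequality,
\[
 \la\xi,x-y\ra\ge\tfrac c2\|x\|_E^p-C'\big(1+\|y\|_E^p\big)
 \qquad\text{for }(x,\xi)\in A,\ y\in E .
\]
In particular $\Psi(y)\le C'(1+\|y\|_E^p)$ on $E$. Combining the two
inequalities gives (S), with $G$ a ball of $E$ of positive measure.

c) Let $y_0\in K$ be an interior point of $D(A)$, and let $\Delta$ be
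the diameter of $D(A)$. A monotone operator is locally bounded in the
interior of its domain \cite{Brezis73}. Hence there are $r,R>0$ such
that the ball of centre $y_0$ and radius $2r$ lies in $D(A)$ and
$|A^\circ|\le R$ on it. Let $G$ be the concentric open ball of radius
$r$; it has positive measure because $y_0\in K$. Let $(x,\xi)\in A$ and
$y\in G$. Monotonicity between $x$ and $y+r\xi/|\xi|$ (or $y$, if
$\xi=0$) gives
\[
 r|\xi|\le\la\xi,x-y\ra+R\Delta .
\]
On the other hand,
$\Psi(x)\le\sup_{x'\in D(A)}\la\xi,x-x'\ra\le\Delta|\xi|$. These two
inequalities prove (S).
\end{proof}

\end{document}
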